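\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\T{\textup{T}}
\def\adj{\operatorname{adj}}
\def\E{\mathbb{E}}

\title{A power saving for the number of cospectral mates\\ of almost all graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Let $g_n$ be the number of graphs on $n$ vertices up to isomorphism. Haemers' conjecture predicts that almost none of them has a cospectral mate. We prove that almost every graph has at most
$$2^n g_n^{3/4}=2^{(3/8+o(1))n^2}$$
cospectral mates with respect to the ordinary adjacency spectrum. The same exponent holds for the Seidel matrix and for every other generalized adjacency matrix. The proof is a transfer from the generalized spectrum, where the conjecture was recently proved by Xiang, to a single spectrum. It rests on an algebraic identity which shows that the ordinary spectra of four suitable switchings of a graph leave fewer than $13^n$ possibilities for its generalized spectrum. We also prove both parts of a conjecture of Wang, Wang and Yu on primitive matrices, and determine the extremal matrices.
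\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple. We write $A=A(G)$ for the adjacency matrix of $G$, $e$ for the all-one vector and $J=ee^\T$. A \emph{cospectral mate} of $G$ is a graph which is not isomorphic to $G$ and has the same adjacency spectrum. Mates are always counted up to isomorphism. The spectra of $G$ and of its complement $\bar G$ together form the \emph{generalized spectrum}, and $G$ is \emph{DGS} if this pair determines it up to isomorphism. An $n$-vertex graph is \emph{controllable} if its walk matrix $W=[e,Ae,\ldots,A^{n-1}e]$ is nonsingular. We use $g_n$ for the number of isomorphism classes of $n$-vertex graphs, so that $g_n=2^{(1/2+o(1))n^2}$.

The central problem of the subject is Haemers' conjecture that almost all graphs have no cospectral mate \cite{vDH,Haemers}. Koval and Kwan \cite{KK} constructed exponentially many graphs without mates. For a random graph, Wang and Zhao \cite{WZ} and Zhao \cite{Zhao} excluded mates that come from rational orthogonal matrices with small denominators. Neither result limits the total number of mates of a typical graph.

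Much more is known for the generalized spectrum, because there the orthogonal matrix relating two controllable graphs is rational. This led to the arithmetic criterion of Wang \cite{Wang17}, to the theorem of Wang, Wang and Yu \cite{WWY} that each graph in a certain family $\mathcal{F}_n$ has at most one generalized cospectral mate, and to further bounds of this kind \cite{Raza}. Very recently, the generalized form of Haemers' conjecture was settled.

\begin{theorem}[Xiang \cite{Xiang}]\label{xiang}
The random graph $G(n,1/2)$ is DGS with probability $1-o(1)$.
\end{theorem}

\begin{theorem}[O'Rourke and Touri \cite{OT}]\label{ot}
The random graph $G(n,1/2)$ is controllable with probability $1-o(1)$.
\end{theorem}

Let $\varepsilon_n$ be the probability that $G(n,1/2)$ fails to be both controllable and DGS. These two theorems say that $\varepsilon_n\to0$.

What does this tell us about the ordinary spectrum? One consequence is immediate. At most $g_n/K$ spectra are shared by more than $K$ graphs, so there are at most $(g_n/K)^2$ DGS graphs $G$ for which both $G$ and $\bar G$ have at least $K$ mates. Hence, for almost all $G$, one of $G$ and $\bar G$ has at most $g_n^{1/2+o(1)}$ mates. However, this covers only half of all graphs. It leaves open the possibility that the other half lie in cospectral classes of size $g_n^{1-o(1)}$, so that their spectra say almost nothing about them. Our main result rules this out.

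\begin{theorem}\label{main}
Almost every graph on $n$ vertices has at most $2^ng_n^{3/4}$ cospectral mates. More precisely, the probability that $G(n,1/2)$ has more mates than this is at most $\varepsilon_n+O(0.94^n)$.
\end{theorem}

To our knowledge, no bound of the form $g_n^{1-c}$ with a constant $c>0$ was known for almost all graphs. In the language of information, the spectrum of almost every graph carries at least a quarter, asymptotically, of the $\binom n2$ bits that describe the graph. Haemers' conjecture asks for all of them, apart from the labelling. We do not prove the conjecture.

The result is not special to the adjacency matrix. Following \cite{vDH}, a \emph{generalized adjacency matrix} is a matrix $M(G)=\alpha I+\beta J+\gamma A(G)$, where $\alpha,\beta,\gamma$ are real and $\gamma\ne0$. An important case is the \emph{Seidel matrix} $S(G)=J-I-2A(G)$, which is the zero-diagonal case of the sign matrices in Vu's version of the conjecture \cite{Vu}.

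\begin{theorem}\label{general}
Let $M$ be a generalized adjacency matrix. The probability that $G(n,1/2)$ has the same $M$-spectrum as more than $3^ng_n^{3/4}$ pairwise nonisomorphic graphs is at most $\max(\varepsilon_{n-1},\varepsilon_n)+O(0.94^n)$, uniformly in $\alpha,\beta,\gamma$.
\end{theorem}

The obstacle in the argument with complements is that a large family of graphs need not contain any graph together with its complement. We replace complementation by a configuration that every large family does contain: four Seidel switchings of one graph whose sign vectors form a parallelogram. We show that the four ordinary spectra nearly determine the generalized spectrum. Switching was used by Xiang \cite{Xiang} to turn $e$ into a random sign vector, and we borrow that point of view. The elimination of the Seidel spectrum from four ordinary spectra appears to be new.

Our second result concerns the question on which \cite{WWY} ends. Let $p$ be an odd prime. A rational orthogonal matrix $Q$ with $Qe=e$ is \emph{primitive} if $pQ$ is integral and has rank one over $\mathbb{F}_p$. An integral vector $v$ \emph{generates} $Q$ if every column of $pQ$ is a multiple of $v$ modulo $p$. Whether a graph in $\mathcal{F}_n$ is DGS depends only on whether a certain vector generates a primitive matrix. The first part of the next theorem and the inequality in the second part form \cite[Conjecture 1]{WWY}.

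\begin{theorem}\label{primitive}
Let $p$ be an odd prime, and let $v\in\mathbb{Z}^n$ have no entry divisible by $p$.

\noindent\textup{(i)} If $n\le 8$ and $v^\T e\equiv v^\T v\equiv0\pmod p$, then $v$ generates a primitive matrix.

\noindent\textup{(ii)} If $v$ generates a primitive matrix $Q$, then $n\le2p$. If $n=2p$, then up to row and column permutations $Q$ is one of
\begin{equation}\label{two}
\frac1pJ_{2p}-I_{2p}\qquad\text{and}\qquad
\frac1p\begin{pmatrix}pI_p-J_p&J_p\\ J_p&pI_p-J_p\end{pmatrix}.
\end{equation}
\end{theorem}

The matrices in \eqref{two} are those of Godsil--McKay switching \cite{GM} and Wang--Qiu--Hu switching \cite{WQH}, so the bound is attained for every $p$.

We prove Theorems \ref{main} and \ref{general} in Section 2. Theorems \ref{xiang} and \ref{ot} are needed only to know that $\varepsilon_n\to0$. Section 3 is independent of Section 2 and contains the proof of Theorem \ref{primitive}. Section 4 states the problem that remains.

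\section{From the generalized spectrum to a single spectrum}
\subsection{Preliminaries}
In this section graphs are labelled, with vertex set $V=\{1,\ldots,m\}$, where $m\ge2$. The \emph{density} of a family of such graphs is its size divided by $2^{\binom m2}$. Define $\eta_m$ by
\begin{equation}\label{eta}
m!\,g_m=(1+\eta_m)\,2^{\binom m2}.
\end{equation}
It is classical that $0\le\eta_m=O(m^22^{-m})$; see \cite[Chapter 9]{HP}. Suppose that a family closed under isomorphism has density $\rho$. Its complement contains at least $(1-\rho)2^{\binom m2}/m!$ isomorphism classes, so the family contains at most a proportion $\rho+\eta_m$ of all classes. Thus Theorems \ref{main} and \ref{general} also hold for a uniformly random unlabelled graph.

For a graph $G$ with Seidel matrix $S$, put
$$\varphi_G(t)=\det(tI-S),\qquad \psi_G(t)=e^\T\adj(tI-S)\,e,$$
where $\adj$ denotes the adjugate. For every real $c$ we have
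\begin{equation}\label{dets}
\det(tI-S+cJ)=\varphi_G+c\psi_G,\qquad
\det\begin{pmatrix}tI-S&-e\\-e^\T&t\end{pmatrix}=t\varphi_G-\psi_G.
\end{equation}
Since $S-J=-I-2A(G)$ and $S+J=I+2A(\bar G)$, the polynomials $\varphi_G+\psi_G$ and $\varphi_G-\psi_G$ encode the spectra of $G$ and $\bar G$. Therefore knowing the generalized spectrum of $G$ is the same as knowing the pair $(\varphi_G,\psi_G)$.

We shall treat the two polynomials in \eqref{dets} together. From now on we fix one of the rules
\begin{equation}\label{rule}
F_G=\varphi_G+c\psi_G\quad(c\ne0\text{ a real constant}),\qquad\text{or}\qquad F_G=t\varphi_G-\psi_G.
\end{equation}
The polynomial $F_G$ is monic. Its degree, denoted by $d$, is $m$ for the first rule and $m+1$ for the second. The ordinary adjacency spectrum corresponds to the first rule with $c=1$.

\begin{lemma}\label{basic}
The pair $(F_G,\varphi_G)$ determines the generalized spectrum of $G$. If $G$ is controllable, then $F_G$ has no repeated root.
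\end{lemma}
\begin{proof}
Under either rule, $\psi_G$ can be recovered from $F_G$ and $\varphi_G$. This gives the first statement.

Let $G$ be controllable. We have $S-cJ=-2A-I+(1-c)J$, and the image of $J$ is spanned by $e$. So a subspace containing $e$ is invariant under $S-cJ$ if and only if it is invariant under $A$. Hence $e$ is a cyclic vector of $S-cJ$ for every real $c$. Next, consider a subspace which contains the last unit vector and is invariant under $\left(\begin{smallmatrix}S&e\\e^\T&0\end{smallmatrix}\right)$. By induction it contains $\left(\begin{smallmatrix}S^ke\\0\end{smallmatrix}\right)$ for all $k\ge0$, so it is the whole space. In both cases, \eqref{dets} shows that $F_G$ is the characteristic polynomial of a real symmetric matrix with a cyclic vector. Such a matrix has simple eigenvalues.
\end{proof}

For $X\subseteq V$, the \emph{switching} $G^X$ is obtained from $G$ by interchanging edges and nonedges between $X$ and $V\setminus X$. Let $x=e-2\cdot\mathbf 1_X$, where $\mathbf 1_X$ is the indicator vector of $X$, and let $D$ be the diagonal matrix with diagonal $x$. Then $S(G^X)=DSD$, and therefore
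\begin{equation}\label{switch}
\varphi_{G^X}=\varphi_G,\qquad \psi_{G^X}=x^\T\adj(tI-S)\,x.
\end{equation}

\subsection{Four switchings and the Seidel spectrum}
Consider the homogeneous quartic
$$N(y_1,y_2,y_3,y_4)=\Bigl(\sum_iy_i^2-2\sum_{i<j}y_iy_j\Bigr)^2-64y_1y_2y_3y_4.$$
It is the classical polynomial that clears four square roots, in the sense that
\begin{equation}\label{norm}
N(a_1^2,a_2^2,a_3^2,a_4^2)=\prod(a_1\pm a_2\pm a_3\pm a_4),
\end{equation}
where the product runs over all eight choices of signs. To check this, write $R=\sum_ia_i^4-2\sum_{i<j}a_i^2a_j^2$. Then
$$R+8a_1a_2a_3a_4=\bigl((a_1+a_4)^2-(a_2+a_3)^2\bigr)\bigl((a_1-a_4)^2-(a_2-a_3)^2\bigr).$$
Multiplying this by the same identity with $a_3$ replaced by $-a_3$ gives \eqref{norm}.

The next lemma is the key to our argument. It produces, from four ordinary spectra, a polynomial that vanishes on the whole Seidel spectrum.

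\begin{lemma}\label{key}
Let $X,Y\subseteq V$ be disjoint, and let $F_1,F_2,F_3,F_4$ be the polynomials \eqref{rule} of the graphs $G$, $G^X$, $G^Y$, $G^{X\cup Y}$, respectively. Then every root of $\varphi_G$ is a root of $N(F_1,F_2,F_3,F_4)$.
\end{lemma}
\begin{proof}
Let $x_1,x_2,x_3,x_4$ be the sign vectors of $\emptyset$, $X$, $Y$, $X\cup Y$. As $X$ and $Y$ are disjoint, we have
\begin{equation}\label{para}
x_1-x_2-x_3+x_4=0.
\end{equation}
Let $\theta$ be a root of $\varphi_G$. The real symmetric matrix $\theta I-S$ is singular, so its adjugate is symmetric and has rank at most one. Write $\adj(\theta I-S)=\kappa uu^\T$ with $\kappa\in\mathbb{R}$ and $u\in\mathbb{R}^m$, and put $a_i=u^\T x_i$. By \eqref{rule} and \eqref{switch},
$$F_i(\theta)=\kappa'a_i^2\qquad(i=1,2,3,4),$$
where $\kappa'=c\kappa$ for the first rule and $\kappa'=-\kappa$ for the second. By \eqref{para}, we have $a_1-a_2-a_3+a_4=0$. Since $N$ is homogeneous, \eqref{norm} now gives
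$$N(F_1(\theta),\ldots,F_4(\theta))=(\kappa')^4N(a_1^2,\ldots,a_4^2)=0.\qedhere$$
\end{proof}

Lemma \ref{key} is useful only if $N(F_1,\ldots,F_4)$ is not the zero polynomial. Some hypothesis is needed here, since $N(y,y,z,z)=0$.

\begin{lemma}\label{nonzero}
Let $F_1,\ldots,F_4\in\mathbb{C}[t]$ be monic of the same degree. Suppose that $F_1$ has no repeated root and differs from each of $F_2,F_3,F_4$. Then $N(F_1,F_2,F_3,F_4)\neq0$.
\end{lemma}
\begin{proof}
Let $E$ be the field obtained from $\mathbb{C}(t)$ by adjoining square roots of $F_1,\ldots,F_4$, and put $r_j=\sqrt{F_j}/\sqrt{F_1}$ for $j=2,3,4$.

We claim that $r_j\notin\mathbb{C}(t)$. Otherwise $F_1F_j$ is a square in $\mathbb{C}[t]$. Every root of $F_1$ is simple, so it must also be a root of $F_j$. Thus $F_1$ divides $F_j$, and the two polynomials are equal, a contradiction. The minimal polynomial of $r_j$ over $\mathbb{C}(t)$ is therefore $z^2-F_j/F_1$, and the trace of $r_j$ from $E$ to $\mathbb{C}(t)$ is zero.

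If $N(F_1,\ldots,F_4)=0$, then \eqref{norm} shows that $1\pm r_2\pm r_3\pm r_4=0$ for some choice of signs. Taking traces yields $[E:\mathbb{C}(t)]=0$, which is impossible.
\end{proof}

\begin{proposition}\label{list}
Fix polynomials $F_1,F_2,F_3,F_4$. Consider all controllable DGS graphs $G$ on $V$ for which there are disjoint sets $X,Y\subseteq V$ such that

\noindent\textup{(i)} $F_G=F_1$, $F_{G^X}=F_2$, $F_{G^Y}=F_3$ and $F_{G^{X\cup Y}}=F_4$; and

\noindent\textup{(ii)} none of $G^X$, $G^Y$, $G^{X\cup Y}$ is isomorphic to $G$.

\noindent These graphs fall into at most $\binom{5d}{d}$ isomorphism classes.
\end{proposition}
\begin{proof}
We may assume that such a graph $G$ exists. By Lemma \ref{basic}, $F_1$ has no repeated root. If $F_1=F_j$ for some $j\neq1$, then $G$ and the corresponding switching have the same $F$ and, by \eqref{switch}, the same $\varphi$. They then have the same generalized spectrum by Lemma \ref{basic}, and are isomorphic because $G$ is DGS. This contradicts (ii).

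Hence Lemma \ref{nonzero} applies, and $N(F_1,\ldots,F_4)$ is a nonzero polynomial of degree at most $4d$. By Lemma \ref{key}, the roots of the monic polynomial $\varphi_G$ form a multiset of size $m$ drawn from a set of at most $4d$ numbers. This set depends only on $F_1,\ldots,F_4$. So there are at most $\binom{4d+m-1}{m}\le\binom{5d}{d}$ possibilities for $\varphi_G$. Each of them, together with $F_1$, determines the generalized spectrum of $G$ and therefore its isomorphism class.
\end{proof}

\subsection{Dense families have many spectra}
We now show that the configuration of Proposition \ref{list} occurs in every dense family. Put $U=\{1,\ldots,\lfloor m/2\rfloor\}$. In the next two lemmas, $G$ is a uniformly random graph on $V$, $X$ is a uniformly random subset of $U$, and $Y$ is a uniformly random subset of $V\setminus U$. The three are independent. The first lemma is the usual count of $4$-cycles by the Cauchy--Schwarz inequality.

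\begin{lemma}\label{cs}
If a family $\mathcal{B}$ has density $\rho$, then the graphs $G$, $G^X$, $G^Y$, $G^{X\cup Y}$ all belong to $\mathcal{B}$ with probability at least $\rho^4$.
\end{lemma}
\begin{proof}
Let $H$ be a random graph on $V$, let $X_1,X_2$ be random subsets of $U$, and let $Y_1,Y_2$ be random subsets of $V\setminus U$, all uniform and independent. Let $b_{ij}$ be the indicator of the event $H^{X_i\cup Y_j}\in\mathcal{B}$. For fixed $H$, two applications of the Cauchy--Schwarz inequality give
$$\E\,b_{11}b_{12}b_{21}b_{22}=\E_{X_1,X_2}\bigl(\E_{Y_1}b_{11}b_{21}\bigr)^2
\ge\Bigl(\E_{Y_1}\bigl(\E_{X_1}b_{11}\bigr)^2\Bigr)^2\ge\bigl(\E_{X_1,Y_1}b_{11}\bigr)^4.$$
We average over $H$. Since $H^{X_1\cup Y_1}$ is uniformly distributed, Jensen's inequality gives the lower bound $\rho^4$. Finally, the triple $(H^{X_1\cup Y_1},X_1\triangle X_2,Y_1\triangle Y_2)$ has the same distribution as $(G,X,Y)$, and its four switchings are the graphs $H^{X_i\cup Y_j}$.
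\end{proof}

\begin{lemma}\label{degenerate}
The probability that one of $G^X$, $G^Y$, $G^{X\cup Y}$ is isomorphic to $G$ is at most
$$\delta_m:=3\cdot2^{-\lfloor m/2\rfloor}+3\eta_m=O(2^{-m/2}).$$
\end{lemma}
\begin{proof}
Fix a nonempty proper subset $Z$ of $V$. Regard graphs as vectors over $\mathbb{F}_2$, so that $G^Z=G+C$, where $C\ne0$ is the complete bipartite graph between $Z$ and $V\setminus Z$. For a permutation $\pi$ of $V$, the set of solutions of $\pi(G)=G+C$ is either empty or a coset of the space $\operatorname{Fix}(\pi)$ of graphs fixed by $\pi$. It is empty when $\pi$ is the identity. By Burnside's lemma and \eqref{eta}, the number of graphs $G$ with $G^Z\cong G$ is at most
$$\sum_{\pi\ne\mathrm{id}}|\operatorname{Fix}(\pi)|=m!\,g_m-2^{\binom m2}=\eta_m2^{\binom m2}.$$
The sets $X$, $Y$ and $X\cup Y$ are all nonempty and proper unless $X=\emptyset$, $Y=\emptyset$ or $X\cup Y=V$. Each of these three events has probability at most $2^{-\lfloor m/2\rfloor}$. The lemma follows.
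\end{proof}

Combining these facts gives the transfer theorem. It holds for an arbitrary family, and it does not use Theorems \ref{xiang} and \ref{ot}.

\begin{theorem}\label{transfer}
Let $\mathcal{B}$ be a family of controllable DGS graphs on $V$ with density $\rho$. If $F_G$ takes at most $s$ values on $\mathcal{B}$, then
\begin{equation}\label{ineq}
\rho^4\le\delta_m+12.21^d\,s^4\,m!\,2^{-\binom m2}.
\end{equation}
\end{theorem}
\begin{proof}
Call $G$ \emph{good} if there are $X\subseteq U$ and $Y\subseteq V\setminus U$ such that $G$, $G^X$, $G^Y$, $G^{X\cup Y}$ all lie in $\mathcal{B}$ and none of the last three is isomorphic to $G$. By Lemmas \ref{cs} and \ref{degenerate}, the good graphs have density at least $\rho^4-\delta_m$.

On the other hand, there are at most $s^4$ possibilities for the four polynomials attached to a good graph. By Proposition \ref{list}, each possibility accounts for at most $\binom{5d}{d}m!$ labelled graphs. Since $\binom{5d}{d}\le(5^5/4^4)^d<12.21^d$, we obtain \eqref{ineq}.
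\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Since $A=(J-I-S)/2$, we have
$$\alpha I+\beta J+\gamma A=\Bigl(\alpha-\frac\gamma2\Bigr)I-\frac\gamma2(S-cJ),\qquad c=1+\frac{2\beta}{\gamma}.$$
So we may assume that $M=S-cJ$. Given $K>0$, call an $M$-spectrum \emph{popular} if it belongs to more than $K$ isomorphism classes of $n$-vertex graphs. There are at most $s=g_n/K$ popular spectra.

Suppose first that $c\ne0$, which includes the adjacency spectrum. Take $K=2^ng_n^{3/4}$, and use the first rule in \eqref{rule} with $m=d=n$. Then $F_G$ is the characteristic polynomial of $M(G)$. Let $\mathcal{B}$ be the family of controllable DGS graphs with a popular spectrum, and let $\rho$ be its density. We have $s^4=16^{-n}g_n$, so \eqref{eta} and \eqref{ineq} give
$$\rho^4\le\delta_n+(1+\eta_n)\Bigl(\frac{12.21}{16}\Bigr)^n=O(0.77^n).$$
As $0.77<0.94^4$, we get $\rho=O(0.94^n)$. Hence $G(n,1/2)$ has a popular spectrum with probability at most $\varepsilon_n+O(0.94^n)$. This proves Theorem \ref{main}, and also Theorem \ref{general} for $c\ne0$.

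Now let $c=0$. Take $K=3^ng_n^{3/4}$, and use the second rule with $m=n-1$ and $d=n$. Given a graph $G$ on $n$ vertices, switch it with respect to the neighbourhood of the vertex $n$. This makes that vertex isolated. Delete it, and call the resulting graph $H$. Every graph $H$ on $m$ vertices arises from exactly $2^{m}$ graphs $G$, so $H$ is uniformly distributed when $G$ is. By \eqref{dets} and \eqref{switch}, the characteristic polynomial of $S(G)$ is $F_H$.

Let $\mathcal{B}$ consist of the controllable DGS graphs $H$ on $m$ vertices for which the roots of $F_H$ form a popular spectrum, and let $\rho$ be its density. This time $s^4=81^{-n}g_n$ and $m!\,2^{-\binom m2}\le2^n\,n!\,2^{-\binom n2}$. Therefore
$$\rho^4\le\delta_{n-1}+(1+\eta_n)\Bigl(\frac{24.42}{81}\Bigr)^n=O(0.77^n).$$
The probability of a popular spectrum is thus at most $\varepsilon_{n-1}+O(0.94^n)$, and the proof is complete.
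\end{proof}

The same inequality shows that spectra cannot be scarce on any positive proportion of the graphs, however that proportion is chosen.

\begin{corollary}
Fix $\rho>0$. For all large $n$, every family of $n$-vertex graphs with density at least $\rho$ has more than $2^{-n}g_n^{1/4}=2^{(1/8-o(1))n^2}$ distinct adjacency spectra.
\end{corollary}
\begin{proof}
Otherwise, apply Theorem \ref{transfer}, with $c=1$, to the controllable DGS members of the family. As above, we obtain $\rho\le\varepsilon_n+O(0.94^n)$, which is false for large $n$.
\end{proof}

\section{Vectors that generate a primitive matrix}
\subsection{Small orders}
The construction below is Kneser's method of neighbouring lattices \cite{Kneser}. We also use the following classical fact from the same source: a positive definite integral lattice of determinant one and rank at most $8$ has an orthonormal basis, provided that it contains a vector of odd squared length.

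\begin{proof}[Proof of Theorem \ref{primitive}\,\textup{(i)}]
Adding $kp$ to $v_1$ changes $v^\T v$ by $2kpv_1$ modulo $p^2$. Since $p\nmid2v_1$ and $p\mid v^\T v$, we may assume that $p^2\mid v^\T v$. Put
$$L_0=\{x\in\mathbb{Z}^n\colon\, v^\T x\equiv0\pmod p\},\qquad L=L_0+\mathbb{Z}\,\frac vp.$$
All inner products in $L$ are integers. The lattice $L_0$ has index $p$ in both $\mathbb{Z}^n$ and $L$, so $L$ has determinant one. It contains $(p,0,\ldots,0)^\T$, whose squared length is odd. Hence $L$ has an orthonormal basis $q_1,\ldots,q_n$.

We have $e\in L_0$, so each $e^\T q_i$ is an integer. Moreover $pq_i$ is an integral vector, and therefore
$$p\,e^\T q_i\equiv(pq_i)^\T(pq_i)=p^2\equiv1\pmod2.$$
Thus the $n$ integers $e^\T q_i$ are odd, and the sum of their squares is $e^\T e=n$. So they are all $\pm1$, and after changing the signs of some $q_i$ they are all $1$.

The matrix $Q=[q_1,\ldots,q_n]$ is orthogonal and satisfies $Qe=e$. The columns of $pQ$ lie in $pL_0+\mathbb{Z}v$, so they are multiples of $v$ modulo $p$. They are not all zero modulo $p$, because $L\not\subseteq\mathbb{Z}^n$. Hence $Q$ is a primitive matrix generated by $v$.
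\end{proof}

\subsection{Large orders}
For the upper bound the condition $Qe=e$ plays no role. The starting point is that two rows of $pQ$ which agree modulo $p$ give an integral vector of squared length $2$. Such vectors are familiar from the study of neighbours of $\mathbb{Z}^n$; see \cite{Chenevier}.

\begin{proposition}\label{rigid}
Let $Q$ be an orthogonal matrix of order $n\ge2p$. Suppose that $pQ$ is integral and $pQ\equiv vw^\T\pmod p$, where no entry of $v$ or $w$ is divisible by $p$. Then $n=2p$ and
$$Q=\Bigl(I-\frac1puu^\T\Bigr)P$$
for some $u\in\{\pm1\}^{n}$ and some signed permutation matrix $P$.
\end{proposition}
\begin{proof}
The hypothesis and the conclusion are both preserved by transposition and by signed permutations of rows or columns. So we may assume that all entries of $v$ and $w$ lie in $\{1,\ldots,(p-1)/2\}$. Let $k$ be the largest number of times that one value occurs in $v$, or occurs in $w$. We may further assume that $v_1=\cdots=v_k$. Since $k\ge 2n/(p-1)>4$, we have $k\ge5$.

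Let $r_1,\ldots,r_k$ be the first $k$ rows of $Q$, written as column vectors. The vectors $r_i-r_1$ with $2\le i\le k$ are integral, have squared length $2$, and have pairwise inner products $1$. Thus each of them has two nonzero entries, both equal to $\pm1$. Any two of their supports meet in exactly one position, where the two entries agree. Four or more distinct and pairwise intersecting $2$-sets have a common element. Consequently there are distinct positions $j_1,\ldots,j_k$ and signs $\sigma_1,\ldots,\sigma_k$ such that $r_i-r_1=\sigma_ie_{j_i}-\sigma_1e_{j_1}$, where $e_j$ is the $j$-th unit vector. Put $y=p(r_1-\sigma_1e_{j_1})$. Then
\begin{equation}\label{rows}
r_i=\sigma_ie_{j_i}+\frac1py\qquad(1\le i\le k).
\end{equation}

The vector $y$ is integral and $y\equiv v_1w\pmod p$, so none of its entries is zero. If $|y_j|=|y_l|$, then $w_j\equiv\pm w_l\pmod p$ and hence $w_j=w_l$. Therefore each positive integer occurs at most $k$ times among $|y_1|,\ldots,|y_n|$.

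Since $r_i$ is a unit vector, \eqref{rows} gives $y^\T y=-2p\sigma_iy_{j_i}$. Hence $a=-\sigma_iy_{j_i}$ is a positive integer that does not depend on $i$, and $y^\T y=2pa$. As $y^\T y\ge ka^2$, we obtain $ka\le2p\le n$. The mean of the $n$ numbers $y_j^2$ is at least the mean of the $ka$ smallest of them. By the restriction on multiplicities, the latter is at least $(1^2+\cdots+a^2)/a$. Thus
\begin{equation}\label{chain}
a\ge\frac{2pa}{n}=\frac{y^\T y}{n}\ge\frac{(a+1)(2a+1)}6=a+\frac{(a-1)(2a-1)}6.
\end{equation}
This forces $a=1$, with equality throughout \eqref{chain}. So $n=2p$ and every entry of $y$ is $\pm1$. The restriction on multiplicities now gives $k=n$. Since $-\sigma_iy_{j_i}=1$, we can rewrite \eqref{rows} as $r_i=\sigma_i(I-\frac1pyy^\T)e_{j_i}$ for all $i$. Hence $Q=P(I-\frac1pyy^\T)$ for a signed permutation matrix $P$, and we take $u=Py$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{primitive}\,\textup{(ii)}]
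Write $pQ\equiv vw^\T\pmod p$, where $w\not\equiv0\pmod p$. If some $w_j$ were divisible by $p$, then column $j$ of $Q$ would be an integral unit vector. Some row $i$ of $Q$ would then contain an entry $\pm1$ and so be integral too. This is impossible, because $v_iw\not\equiv0\pmod p$.

Therefore, if $n\ge2p$, Proposition \ref{rigid} gives $n=2p$ and $Q=(I-\frac1puu^\T)P$. The first factor is a reflection, so $Qe=e$ means that $Pe=e-\lambda u$, where $\lambda=u^\T e/p$. All entries of $Pe$ are $\pm1$, and hence $\lambda u_i\in\{0,2\}$ for every $i$. If $\lambda=0$, then $P$ is a permutation matrix and $u$ has $p$ entries of each sign. This gives the second matrix in \eqref{two}. Otherwise $u=\pm e$ and $Pe=-e$, so $-P$ is a permutation matrix. This gives the first matrix in \eqref{two}.
\end{proof}

\begin{remark}
The family $\mathcal{F}_n^p$ of \cite{WWY} consists of the $n$-vertex graphs for which $W$ has rank $n-1$ over $\mathbb{F}_p$ and $2^{-\lfloor n/2\rfloor}\det W=p^2b$, with $b$ odd, square-free and prime to $p$. For such a graph $G$, let $z\not\equiv0$ solve $W^\T z\equiv0\pmod p$, and let $v$ consist of the $\ell$ entries of $z$ that are not divisible by $p$. It is shown in \cite[Sections 2.3 and 3]{WWY} that $G$ fails to be DGS exactly when $v$ generates a primitive matrix, and that this requires $v^\T v\equiv0\pmod p$. The congruence $v^\T e\equiv0\pmod p$ is automatic. By Theorem \ref{primitive}, $G$ is DGS whenever $\ell>2p$. If $\ell\le8$, then $G$ is DGS if and only if $p\nmid z^\T z$. So the search in the algorithm of \cite{WWY} is needed only when $9\le\ell\le2p$.
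\end{remark}

\section{A conjecture}
The exponent in Theorem \ref{main} is $1-\frac14$ because four spectra are spent on recovering one graph. Any count of this kind that uses at least two spectra cannot give an exponent below $\frac12$. A different idea is therefore needed for the following statement, which lies between Theorem \ref{main} and Haemers' conjecture.

\begin{conjecture}
Almost every graph on $n$ vertices has at most $2^{o(n^2)}$ cospectral mates.
\end{conjecture}

\end{document}
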